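\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Symmetric Subspace Arrangements]{Cohen--Macaulay Symmetric Subspace Arrangements and Deformed Newton Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A partition $\lambda$ of $N$ determines the union $X_\lambda$ of the subspaces of $\mathbb{C}^N$ on which the coordinates are equal in groups of sizes $\lambda_1,\lambda_2,\ldots$. We find all $\lambda$ for which $X_\lambda$ is Cohen--Macaulay, answering a question of Brookner, Corwin, Etingof and Sam. The obstruction is carried by a symmetric vector-valued polynomial of minimum degree. By means of a hook-length product we also find the exact set of parameters for which the Sergeev--Veselov algebra of deformed Newton sums is Cohen--Macaulay.
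\end{abstract}
\maketitle

\section{Introduction}

Symmetric unions of linear subspaces occur as supports of modules over the rational Cherednik algebra. Etingof, Gorsky and Losev \cite{EGL} proved that the minimal supports are Cohen--Macaulay. Brookner, Corwin, Etingof and Sam \cite{BCES} then asked which other orbits of subspaces have this property. In this paper we answer their question, and we settle the corresponding question for the algebra of deformed Newton sums. The starting point is Dunkl's study \cite{D} of symmetric vector-valued polynomials of minimum degree.

Let $\mathcal{P}:=\mathbb{C}[x_1,\ldots,x_N]$, and let $\mathcal{P}_n$ be its component of degree $n$. The symmetric group $\mathcal{S}_N$ permutes the variables. The number of parts of a partition $\lambda$ is $\ell(\lambda)$, its conjugate is $\lambda'$, and exponents denote repeated parts, as in $(b^r,c^s)$. A node $(i,j)$ of $\lambda$ has $\mathrm{arm}=\lambda_i-j$, $\mathrm{leg}=\lambda'_j-i$, and hook-length $\mathrm{arm}+\mathrm{leg}+1$.

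For a set partition $\pi$ of $\{1,\ldots,N\}$ let $E_\pi\subset\mathbb{C}^N$ be the subspace on which the coordinates are constant on each block. The \textit{type} of $\pi$ is the partition formed by the sizes of its blocks. Let $X_\lambda$ be the union of the $E_\pi$ of type $\lambda$. It is a reduced variety of pure dimension $\ell(\lambda)$, and we denote its coordinate ring by $A_\lambda$.

\begin{theorem}\label{main1}
The following are equivalent:
\begin{enumerate}
\item[(a)] $X_\lambda$ is Cohen--Macaulay;
\item[(b)] $X_\lambda$ satisfies Serre's condition $(S_2)$;
\item[(c)] $\ell(\lambda)\leq2$, or $\lambda$ has one of the forms
\[
(m^r,1^s)\ \text{with}\ 0\leq s<m,\qquad(2^r,1^s),\qquad(2m,m^s).
\]
\end{enumerate}
\end{theorem}

The implication (c)$\Rightarrow$(a) is known, and we quote it. If $\ell(\lambda)\leq2$ then $X_\lambda$ is a line, or the product of a line and a reduced curve. The first two families are Cohen--Macaulay by \cite{EGL}, and the third by Etingof and Rains \cite{ER}. The open problem was whether the list is complete. It was shown in \cite{BCES} that $X_\lambda$ is not Cohen--Macaulay when $\lambda$ has at least four distinct parts. Many, but not all, partitions with two or three distinct parts were treated there, partly by computer algebra. Our proof of (b)$\Rightarrow$(c) covers all partitions and needs no machine computation.

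The quotient $X_\lambda/\mathcal{S}_N$ can be Cohen--Macaulay when $X_\lambda$ is not. For $r,s\geq1$ and $a\in\mathbb{C}\setminus\{0\}$ let $R_{r,s}$ be the algebra generated by the \textit{deformed Newton sums}
\[
p_k:=a\sum_{i=1}^ry_i^k+\sum_{j=1}^sz_j^k,\qquad k\geq1.
\]
For $a=b/c\neq1$ this is the ring of invariants of $A_{(b^r,c^s)}$. Put
\[
\Sigma_{r,s}:=\{j/i:1\leq i\leq r,\ 1\leq j\leq s\}.
\]
Sergeev and Veselov \cite{SV} showed that $R_{r,s}$ is finitely generated exactly when $-a\notin\Sigma_{r,s}$. Their conjecture that it is Cohen--Macaulay for generic $a$ was proved in \cite{BCES}; see also \cite{ER}. Those arguments leave the exceptional values of $a$ undetermined.

\begin{theorem}\label{main2}
Suppose $a\neq0$ and $-a\notin\Sigma_{r,s}$. Then $R_{r,s}$ is Cohen--Macaulay if and only if $a\notin\Sigma_{r,s}$ or $a\in\{\frac12,1,2\}$.
\end{theorem}

We take two ideas from \cite{D}, where they are used to locate aspherical values. The first is to test a whole module on the single symmetric vector-valued polynomial of minimum degree. The second is to read off exceptional parameters from a norm that factors over the nodes of a diagram. Theorem \ref{main1} rests on the first idea and does not need the value of Dunkl's norm. Theorem \ref{main2} rests on the second, in the scalar case, where the norm formula is due to Stanley \cite{St}.

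Section 2 prepares these two tools. Theorem \ref{main1} is proved in Section 3. In Section 4 we construct a basis of $R_{r,s}$, and in Section 5 we resolve this algebra by spaces of polynomials and prove Theorem \ref{main2}.

\section{Symmetric polynomials and hook-lengths}

Let $\tau$ be a partition of $N$ and let $V_\tau$ be the corresponding irreducible module. By \cite[Section 5]{D} the symmetric elements of $\mathcal{P}\otimes V_\tau$ have a basis labeled by the column-strict tableaux of shape $\tau$ with nonnegative entries. The degree is the sum of the entries. Just one tableau has the minimum degree $n(\tau):=\sum_i(i-1)\tau_i$. Those of degree $n(\tau)+1$ are obtained from it by raising the entry at a node of hook-length $1$, so there may be very few of them. We need these two degrees in explicit form. Since $V_\tau$ is self-dual, a symmetric element of $\mathcal{P}\otimes V_\tau$ is the same thing as an equivariant map $V_\tau\to\mathcal{P}$.

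\begin{definition}
Let $T$ be a numbering of the nodes of $\tau$ by $1,\ldots,N$. The Specht polynomial $\Delta_T$ is the product of $x_i-x_j$ over all pairs with $i$ above $j$ in a column of $T$. Let $\sigma_h$ be the sum of the $x_i$ for which $i$ lies in a column of $T$ of height $h$.
\end{definition}

The span $\mathrm{Sp}_\tau$ of the orbit of $\Delta_T$ is isomorphic to $V_\tau$. Its inclusion in $\mathcal{P}_{n(\tau)}$ is the symmetric polynomial of minimum degree.

\begin{proposition}\label{next}
If $\phi:\mathrm{Sp}_\tau\to\mathcal{P}_{n(\tau)+1}$ is equivariant then $\phi(\Delta_T)=\Delta_T\sum_h\gamma_h\sigma_h$ for some constants $\gamma_h$.
\end{proposition}

\begin{proof}
The polynomial $\phi(\Delta_T)$ is alternating in the variables of each column. Hence it is $\Delta_T$ times a linear form whose coefficients are constant on columns. The permutation that exchanges two columns of equal height, row by row, fixes $\Delta_T$. It therefore fixes the linear form.
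\end{proof}

The second tool concerns symmetric polynomials in $z_1,\ldots,z_s$. For $\theta\in\mathbb{C}$ define $g_k$ by
\begin{equation}\label{gk}
\prod_{j=1}^s(1-z_jt)^{-\theta}=\sum_{k\geq0}g_k(z)t^k,
\end{equation}
and put $g_\nu:=\prod_ig_{\nu_i}$ for a partition $\nu$.

\begin{proposition}\label{hook}
Suppose $i+j\theta\neq0$ for all integers $i\geq0$ and $1\leq j\leq s$. Then the polynomials $g_\nu$ with $\ell(\nu)\leq s$ are linearly independent.
\end{proposition}

\begin{proof}
First let $\theta$ be an indeterminate. Let $m_\nu$ be the monomial symmetric polynomials and $J_\nu$ the monic Jack polynomials with parameter $1/\theta$. The Cauchy identity and the norm formula (\cite{St}, \cite[VI.10]{Md}) give
\[
\sum_{\ell(\nu)\leq s}g_\nu(z)m_\nu(w)=\prod_{i,j=1}^s(1-z_iw_j)^{-\theta}=\sum_{\ell(\nu)\leq s}b_\nu J_\nu(z)J_\nu(w),
\]
where
\[
b_\nu=\prod_{\text{nodes of }\nu}\frac{\mathrm{arm}+(\mathrm{leg}+1)\theta}{\mathrm{arm}+1+\mathrm{leg}\cdot\theta}.
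\]
The $J_\nu$ are unitriangular in the $m_\nu$. So in each degree the matrix expressing the $g_\nu$ in the $m_\nu$ has determinant $\prod b_\nu$, the product over the $\nu$ of that degree with $\ell(\nu)\leq s$. The entries of this matrix are polynomials in $\theta$. Every leg is less than $s$, so at the given value of $\theta$ no numerator or denominator in the product vanishes.
\end{proof}

\section{Subspace arrangements}

Write $\ell=\ell(\lambda)$. The normalization of $A_\lambda$ is $\widetilde{A}_\lambda=\bigoplus_\pi\mathbb{C}[E_\pi]$, the sum over the components of $X_\lambda$. If $g\in\widetilde{A}_\lambda$ agrees with one polynomial on all the components through a point, then $g$ is regular at that point. We use the standard consequence of $(S_2)$ that a rational function which is regular outside a closed set of codimension at least two is regular everywhere.

\begin{definition}
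For a part $c$ of $\lambda$ let $\eta_c\in\widetilde{A}_\lambda$ be the function whose restriction to $E_\pi$ is the sum of the common coordinate values on the blocks of size $c$. A partition obtained from $\lambda$ by replacing two parts $b,b'$ with $b+b'$ is called critical if $b\neq b'$ or if $b+b'$ is a part of $\lambda$.
\end{definition}

The function $\eta_c$ is $\mathcal{S}_N$-invariant and homogeneous of degree one.

\begin{lemma}\label{local}
Suppose $x^0\in X_\lambda$ has exactly $\ell-1$ distinct coordinates. Let $\rho$ be the set partition into the level sets of $x^0$, and let $\nu$ be its type.\newline
(1) If $f\in\mathcal{P}$ vanishes on $E_\rho$ then $f\eta_c$ is regular at $x^0$.\newline
(2) If $\nu$ is not critical then $\eta_c$ is regular at $x^0$.
\end{lemma}

\begin{proof}
Each component through $x^0$ is obtained by splitting one block of $\rho$ in two. Suppose that one component splits a block of size $d$ into sizes $b,b'$, and another splits a block of size $e$ into sizes $e_1,e_2$. Both have type $\lambda$, so $\{e,b,b'\}=\{d,e_1,e_2\}$ as multisets. Since $d>b,b'$, we get $e=d$ and $\{e_1,e_2\}=\{b,b'\}$. For a block $B$ of $\rho$ let $\overline{x}_B$ be the average of the $x_k$ with $k\in B$.

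The ideal of $E_\rho$ is generated by the differences $x_i-x_j$ with $i,j$ in a common block $B$. So for (1) we may take $f=x_i-x_j$. Consider a component through $x^0$ on which $f$ is not identically zero. It splits $B$ and separates $i$ from $j$. On any other block $B'$ the common value is $\overline{x}_{B'}$. The values $v,v'$ on the two pieces of $B$, of sizes $b,b'$, satisfy
\[
v+v'=x_i+x_j,\qquad bv+b'v'=d\,\overline{x}_B.
\]
If $b\neq b'$ these equations express $v$ and $v'$ as linear forms that do not depend on the component. If $b=b'$ then $\eta_c$ involves $v$ and $v'$ only through $v+v'$. In both cases a single linear form $L$ equals $\eta_c$ on all such components. Thus $f\eta_c=fL$ on every component through $x^0$.

In (2) we have $b=b'$, and $\rho$ has only one block $B$ of size $2b$. On every component through $x^0$,
\[
\eta_c=2\delta_{b,c}\,\overline{x}_B+\sum_{B'\neq B,\ \#B'=c}\overline{x}_{B'}.\qedhere
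\]
\end{proof}

Here is the test furnished by the polynomial of minimum degree.

\begin{proposition}\label{test}
Suppose $X_\lambda$ satisfies $(S_2)$ and $c$ is a part of $\lambda$. Let $T$ be a numbering of a partition $\tau$ of $N$ such that $\Delta_T$ vanishes on $X_\nu$ for every critical $\nu$. Then there are constants $\gamma_h$ such that
\begin{equation}\label{testeq}
\eta_c=\sum_h\gamma_h\sigma_h
\end{equation}
on each component of $X_\lambda$ where $\Delta_T$ is not identically zero.
\end{proposition}

\begin{proof}
Every $f\in\mathrm{Sp}_\tau$ vanishes on the critical $X_\nu$, since these sets are $\mathcal{S}_N$-stable. A point of $X_\lambda$ with $\ell$ distinct coordinates lies on only one component. The points with at most $\ell-2$ distinct coordinates form a closed set of codimension at least two. At the remaining points $f\eta_c$ is regular by Lemma \ref{local}. Hence $f\eta_c\in A_\lambda$, and $f\mapsto f\eta_c$ is an equivariant map from $\mathrm{Sp}_\tau$ to the component of $A_\lambda$ of degree $n(\tau)+1$. By complete reducibility it lifts to an equivariant map into $\mathcal{P}_{n(\tau)+1}$. Now apply Proposition \ref{next} and cancel $\Delta_T$.
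\end{proof}

We use the test twice, once with a hook and once with a two-row diagram.

\begin{proposition}\label{three}
If $\lambda$ has at least three distinct parts then $X_\lambda$ does not satisfy $(S_2)$.
\end{proposition}

\begin{proof}
Suppose it does. Take $\tau=(N-\ell+1,1^{\ell-1})$, with $1,\ldots,\ell$ in the first column of $T$. Then $\Delta_T=\prod_{i<j\leq\ell}(x_i-x_j)$ vanishes at every point with fewer than $\ell$ distinct coordinates, so Proposition \ref{test} applies. Choose a component with blocks $B_1,\ldots,B_\ell$ such that $i\in B_i$ and $\#B_i=\lambda_i$. Let $v_i$ be the value on $B_i$. Then $\sigma_\ell=\sum v_i$ and $\sigma_1=\sum(\lambda_i-1)v_i$. Comparing coefficients of $v_i$ in (\ref{testeq}) gives
\[
\delta_{\lambda_i,c}=\gamma_\ell+\gamma_1(\lambda_i-1),\qquad1\leq i\leq\ell.
\]
The right side is an affine function of $\lambda_i$. It cannot vanish at two distinct parts and equal $1$ at a third.
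\end{proof}

\begin{proposition}\label{cmm}
Suppose $\lambda$ consists of the three parts $c,m,m$, where $c\geq2$, $m\geq2$ and $c\neq m,2m$. Then $X_\lambda$ does not satisfy $(S_2)$.
\end{proposition}

\begin{proof}
Suppose it does. The only critical partition is $(c+m,m)$. Since $c\geq2$ we may take $\tau=(c+m-1,m+1)$, with
\[
\Delta_T=\prod_{i=1}^{m+1}(x_{2i-1}-x_{2i}).
\]
A block of size $m$ cannot meet all $m+1$ of the pairs $\{2i-1,2i\}$. Hence $\Delta_T$ vanishes on $X_{(c+m,m)}$ and Proposition \ref{test} applies. We choose a component with blocks $C,M_1,M_2$ of sizes $c,m,m$ that separates every pair. Let $v,v_1,v_2$ be the values on these blocks, so that $\eta_c=v$.

Suppose $c=2$. Split one pair between $C$ and $M_1$, one between $C$ and $M_2$, and the other $m-1$ between $M_1$ and $M_2$. There is no column of height one, and (\ref{testeq}) reads $v=\gamma_2(2v+mv_1+mv_2)$. This is impossible.

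Suppose $c\geq3$. Split two pairs between $C$ and $M_1$, one between $C$ and $M_2$, and the other $m-2$ between $M_1$ and $M_2$. Of the $c-2$ unpaired indices put one in $M_2$ and the rest in $C$. Now (\ref{testeq}) reads
\[
v=\gamma_2\bigl(3v+mv_1+(m-1)v_2\bigr)+\gamma_1\bigl((c-3)v+v_2\bigr).
\]
The coefficient of $v_1$ gives $\gamma_2=0$, and then that of $v_2$ gives $\gamma_1=0$. This is a contradiction.
\end{proof}

The remaining cases are reduced to these by localization, a device also used in \cite{BCES}.

\begin{lemma}\label{delete}
Suppose $\ell(\lambda)\geq2$, and $d$ is a part of $\lambda$ that is not a sum of two or more parts. Let $\mu$ be obtained by deleting one copy of $d$. If $X_\lambda$ satisfies $(S_2)$ then so does $X_\mu$.
\end{lemma}

\begin{proof}
On any component through $(0,\ldots,0,1,\ldots,1)$, with $d$ ones, the last $d$ indices form a single block. So near this point $X_\lambda$ coincides with $X_\mu\times\mathbb{C}$. Thus the cone $X_\mu$ satisfies $(S_2)$ near its vertex, and hence everywhere.
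\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Only (b)$\Rightarrow$(c) remains to be proved. Suppose $X_\lambda$ satisfies $(S_2)$ and $\ell(\lambda)\geq3$. If all parts are equal then $\lambda$ is in the list. Otherwise Proposition \ref{three} shows that $\lambda=(b^r,c^s)$ with $b>c$ and $r,s\geq1$. Lemma \ref{delete} always allows a smallest part to be deleted.

Suppose $c\geq2$ and $r\geq2$. Delete all but one of the parts $c$. Then $b$ is not a sum of two or more parts, so we may delete all but two of the parts $b$. This leaves $(b,b,c)$, contrary to Proposition \ref{cmm}.

Suppose $c\geq2$ and $r=1$. Deleting parts leaves $(b,c,c)$, and Proposition \ref{cmm} forces $b=2c$. So $\lambda=(2c,c^s)$.

Suppose $c=1$. Then $\lambda$ is in the list unless $s\geq b\geq3$. This case is known to be excluded, and we recall the reason. Delete parts until $s=b$. Take a point with $r+1$ distinct coordinates, each repeated $b$ times. It lies on $r+1$ components, one for each choice of a level set to be split into singletons. These have dimension $r+b$ and meet pairwise in dimension $r+1$. Near the point, the function equal to $1$ on one component and $0$ on the others is regular outside codimension $b-1\geq2$. It is not regular at the point, which contradicts $(S_2)$.
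\end{proof}

\section{Deformed Newton sums}

Let $C_0$ be the algebra of polynomials in $y_1,\ldots,y_r,z_1,\ldots,z_s$ that are symmetric in the $y_i$ and in the $z_j$. Each $p_k$ lies in the subalgebra of \textit{quasi-invariants}
\[
Q_{r,s}:=\left\{f\in C_0:\left(\frac{\partial f}{\partial y_1}-a\frac{\partial f}{\partial z_1}\right)\Big|_{y_1=z_1}=0\right\},
\]
so $R_{r,s}\subset Q_{r,s}$. We put $Q_{r,s}=C_0$ if $r=0$ or $s=0$. In this section we assume that $a\neq0$ and
\begin{equation}\label{hyp}
a\neq j/i\quad\text{for all integers }i\geq1\text{ and }1\leq j\leq s.
\end{equation}
This condition persists when $r$ or $s$ is decreased.

Write $(t;u)_n:=\prod_{i=0}^{n-1}(1-tu^i)$. Let $H_{r,s}(u)$ be the sum of $u^{|\alpha|+|\nu|}$ over all pairs of partitions with
\begin{equation}\label{pairs}
\ell(\alpha)\leq r,\qquad\ell(\nu)\leq\min(\alpha_r,s),
\end{equation}
where $\alpha_0=\infty$. Sorting the pairs by $i=\ell(\nu)$ gives
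\[
H_{r,s}(u)=\frac{1}{(u;u)_r}\sum_{i=0}^s\frac{u^{i(r+1)}}{(u;u)_i}.
\]
Two applications of the $q$-binomial theorem then yield
\begin{equation}\label{gen}
\sum_{r,s\geq0}H_{r,s}(u)\xi^r\zeta^s=\frac{1}{(1-\zeta)(\xi;u)_\infty}\sum_{i\geq0}\frac{(\xi;u)_i}{(u;u)_i}(u\zeta)^i=\frac{(u\xi\zeta;u)_\infty}{(\xi;u)_\infty(\zeta;u)_\infty}.
\end{equation}

The next theorem is due to Sergeev and Veselov \cite{SV} when $a$ is not a positive rational number, and like them we count leading terms. The positive rational values are the ones that arise from the varieties $X_\lambda$. Proposition \ref{hook} is what allows us to include them.

\begin{theorem}\label{basis}
Under the hypothesis (\ref{hyp}), $R_{r,s}=Q_{r,s}$, and the Hilbert series of this algebra is $H_{r,s}(u)$.
\end{theorem}

\begin{proof}
Put $\theta=-1/a$. By (\ref{hyp}), Proposition \ref{hook} applies. We regard elements of $C_0$ as polynomials in $y$ with coefficients in $\mathbb{C}[z]$, and order the monomials $y^\alpha$ lexicographically.

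\textit{The lower bound.} Define $G_k\in R_{r,s}$ by
\[
\sum_{k\geq0}G_kt^k=\exp\Bigl(-\sum_{k\geq1}\frac{p_kt^k}{ak}\Bigr)=\prod_{i=1}^r(1-y_it)\prod_{j=1}^s(1-z_jt)^{-\theta}.
\]
The leading term of $G_k$ is $\pm y_1\cdots y_k$ if $k\leq r$, and $\pm y_1\cdots y_r\,g_{k-r}(z)$ if $k>r$. Let $\mu$ be a partition with $\mu_{s+1}\leq r$. Then $G_\mu:=\prod_iG_{\mu_i}$ has leading term $\pm y^\alpha g_\nu(z)$, where
\[
\alpha=(\mu'_1,\ldots,\mu'_r),\qquad\nu_i=\max(\mu_i-r,0).
\]
The map $\mu\mapsto(\alpha,\nu)$ is a bijection onto the pairs (\ref{pairs}). By Proposition \ref{hook} these leading terms are linearly independent, and hence so are the $G_\mu$. Thus the Hilbert series of $R_{r,s}$ is at least $H_{r,s}$, coefficient by coefficient.

\textit{The case $r=1$.} Write $y=y_1$. Let $C'$ be the algebra of polynomials in $y,z_2,\ldots,z_s$ that are symmetric in the $z_j$. Let $\rho:C_0\to C'$ be the substitution $z_1=y$, and put $D=\rho\circ(\partial/\partial y-a\,\partial/\partial z_1)$. For $f\in R_{1,s}$ we have $D(y^kf)=ky^{k-1}\rho(f)$. The algebra $C'$ is generated by $y$ and the elements $\rho(p_k)=(a+1)y^k+\sum_{j\geq2}z_j^k$. Hence $D$ is surjective. Its kernel $Q_{1,s}$ therefore has Hilbert series
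\[
\frac{1}{1-u}\left(\frac{1}{(u;u)_s}-\frac{u}{(u;u)_{s-1}}\right).
\]
This is the coefficient of $\xi\zeta^s$ in (\ref{gen}), namely $H_{1,s}$. So the $G_\mu$ form a basis of $Q_{1,s}$. Consequently, if an element of $Q_{1,s}$ has degree $n$ in $y$, its leading coefficient lies in
\[
U_n:=\mathrm{span}\{g_\nu:\ell(\nu)\leq\min(n,s)\}.
\]

\textit{The upper bound.} Let $f\in Q_{r,s}$ have leading term $y^\alpha c(z)$. By symmetry $\alpha$ is a partition. The coefficient of $y_1^{\alpha_1}\cdots y_{r-1}^{\alpha_{r-1}}$ in $f$ is an element of $Q_{1,s}$ in the variables $y_r,z$. It has degree $\alpha_r$ in $y_r$ and leading coefficient $c$. Hence $c\in U_{\alpha_r}$. This shows that the Hilbert series of $Q_{r,s}$ is at most $H_{r,s}$.
\end{proof}

\section{The Cohen--Macaulay property of the Newton sums}

We resolve $Q_{r,s}$ by dualizing a Koszul complex. The realization of the dual of a graded algebra by symmetric polynomials with vanishing conditions is the method of Feigin and Stoyanovsky \cite{FS}.

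Let $\mathcal{A}:=\mathbb{C}[Y_0,Y_1,\ldots,Z_0,Z_1,\ldots]$. Give $Y_i$ the multidegree $(1,0,i)$ and $Z_i$ the multidegree $(0,1,i)$, and record multidegrees by the variables $\xi,\zeta,u$. The first two entries form the \textit{bidegree}. Put $Y(t)=\sum Y_it^i$, $Z(t)=\sum Z_it^i$ and
\[
F(t):=Y'(t)Z(t)-aY(t)Z'(t)=\sum_{k\geq1}F_kt^{k-1}.
\]
Then $F_k$ has multidegree $(1,1,k)$. Let $K_\bullet=\mathcal{A}\otimes\bigwedge(W_1,W_2,\ldots)$ be the Koszul complex with $dW_k=F_k$, and put $W(t)=\sum W_kt^{k-1}$.

To a linear functional $\varphi$ on a homogeneous piece of $K_j$ of bidegree $(r,s)$ we attach the polynomial
\[
\varphi\Bigl(W(w_1)\cdots W(w_j)\prod_{i=1}^{r-j}Y(y_i)\prod_{i=1}^{s-j}Z(z_i)\Bigr).
\]
This identifies the graded dual of the bidegree $(r,s)$ part of $K_j$ with a space $C_j$. It consists of the polynomials in these $r+s-j$ variables that are alternating in $w$, symmetric in $y$, and symmetric in $z$. The transposed differential $D:C_j\to C_{j+1}$ is
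\[
Df=\sum_{i=1}^{j+1}(-1)^{i-1}\Bigl[\Bigl(\frac{\partial}{\partial y_0}-a\frac{\partial}{\partial z_0}\Bigr)f(w_1,\ldots,\widehat{w_i},\ldots,w_{j+1};y_0,y;z_0,z)\Bigr]_{y_0=z_0=w_i}.
\]
The kernel of $D$ on $C_0$ is $Q_{r,s}$. So $Q_{r,s}$ is dual to the bidegree $(r,s)$ part of $\mathcal{A}/(F_1,F_2,\ldots)$.

\begin{proposition}\label{exact}
Under the hypothesis (\ref{hyp}) the sequence
\[
0\to Q_{r,s}\to C_0\to C_1\to\cdots\to C_{\min(r,s)}\to0
\]
is exact.
\end{proposition}

\begin{proof}
Let $h_k$ be the Hilbert series of $\mathcal{A}/(F_1,\ldots,F_k)$. Let $n_k$ be the Hilbert series of the kernel of multiplication by $F_k$ on $\mathcal{A}/(F_1,\ldots,F_{k-1})$. Then
\[
h_k=(1-\xi\zeta u^k)h_{k-1}+\xi\zeta u^kn_k.
\]
Divide by $(u\xi\zeta;u)_k$ and sum over $k$ to obtain
\[
\frac{h_\infty}{(u\xi\zeta;u)_\infty}=\frac{1}{(\xi;u)_\infty(\zeta;u)_\infty}+\sum_{k\geq1}\frac{\xi\zeta u^kn_k}{(u\xi\zeta;u)_k}.
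\]
Apply Theorem \ref{basis} to all pairs $(r',s')\leq(r,s)$, and use (\ref{gen}). It follows that the left side equals the first term on the right, modulo $\xi^{r+1}$ and $\zeta^{s+1}$. Each term of the sum has nonnegative coefficients. Hence every $n_k$ vanishes in bidegrees $\leq(r-1,s-1)$.

The Koszul complex of $F_1,\ldots,F_k$ is the cone of multiplication by $F_k$ on that of $F_1,\ldots,F_{k-1}$. By induction on $k$, its higher homology therefore vanishes in bidegrees $\leq(r,s)$. Only finitely many $F_k$ affect a given multidegree, so the same is true of $K_\bullet$. Now take graded duals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $L=r+s$ and $B=\mathbb{C}[p_1,\ldots,p_L]$. To a point $(y,z)$ attach the measure $a\sum\delta_{y_i}+\sum\delta_{z_j}$, whose moments are the $p_k$. Since $-a\notin\Sigma_{r,s}$, every value taken by a coordinate has nonzero mass. A Vandermonde determinant then shows that $p_1,\ldots,p_L$ have no common zero except the origin. So $B$ is a polynomial ring and $\mathbb{C}[y,z]$ is finite over it.

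\textit{Suppose $a\notin\Sigma_{r,s}$.} Either $a$ is not a positive rational number, or $a=j/i$ in lowest terms with $j>s$ or $i>r$. Exchanging $y$ and $z$ replaces $(r,s,a)$ by $(s,r,1/a)$, so we may assume (\ref{hyp}). Let $p_k$ act on $C_j$ as multiplication by
\[
(a+1)\sum w_i^k+a\sum y_i^k+\sum z_i^k.
\]
The differential $D$ commutes with this action, because $\partial/\partial y_0-a\,\partial/\partial z_0$ applied to $ay_0^k+z_0^k$ vanishes at $y_0=z_0$. As a $B$-module, $C_j$ is a direct summand of a polynomial ring in $L-j$ variables. That ring is a quotient of $\mathbb{C}[y,z]$, so it is finite over $B$. Thus $C_j$ has depth $L-j$. Proposition \ref{exact} and the depth lemma \cite[Corollary 18.6]{E} show that $Q_{r,s}$ has depth $L$. By Theorem \ref{basis}, $R_{r,s}=Q_{r,s}$ is Cohen--Macaulay.

\textit{Suppose $a\in\{\frac12,1,2\}$.} For $a=1$ the algebra is a polynomial ring. For $a=2$ it is the ring of invariants of $A_{(2^r,1^s)}$, which is Cohen--Macaulay by \cite{EGL}. The case $a=\frac12$ follows by symmetry.

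\textit{Suppose $a=j/i\in\Sigma_{r,s}$ and $a\notin\{\frac12,1,2\}$.} The map $\operatorname{Spec}C_0\to\operatorname{Spec}R_{r,s}$ is finite and surjective. Two points have the same image exactly when they give the same measure. The five masses $a,1,2a,a+1,2$ are distinct, so a measure with at least $L-1$ atoms has only one preimage. Thus the map is one-to-one over the complement of a closed set of codimension at least two.

The map is not one-to-one everywhere. Indeed, put $i$ of the $y$'s at $0$, $j$ of the $z$'s at $1$, and all other coordinates at $2$. Since $ia=j$, exchanging the positions $0$ and $1$ gives a different point with the same measure. At this measure $\operatorname{Spec}R_{r,s}$ has at least two analytic branches, one for each preimage. They have dimension $L$ and meet pairwise in codimension at least two. By Hartshorne's connectedness theorem \cite[Theorem 18.12]{E}, $R_{r,s}$ is not Cohen--Macaulay.
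\end{proof}

\begin{corollary}
Suppose $\lambda=(b^r,c^s)$ with $b>c$ and $r,s\geq1$. Then $X_\lambda/\mathcal{S}_N$ is Cohen--Macaulay if and only if $b=2c$, or $ib\neq jc$ whenever $1\leq i\leq r$ and $1\leq j\leq s$.
\end{corollary}

For example, take $\lambda=(3^r,2^s)$ with $r,s\geq1$. By Theorem \ref{main1}, $X_\lambda$ is Cohen--Macaulay only for $r=s=1$. Its quotient is Cohen--Macaulay exactly when $r=1$ or $s\leq2$. Partitions with exactly three distinct parts are settled by Theorem \ref{main1} as far as $X_\lambda$ is concerned, but we do not classify their quotients here.

\end{document}
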